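# Raising operators for generalized Macdonald functions and the integrality of their transition coefficients

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper extends the raising operators of Kirillov and Noumi [KN] from partitions to $r$-tuples of partitions. The new operators create the generalized Macdonald functions of Awata, Feigin, Hoshino, Kanai, Shiraishi and Yanagida [A+]. We use them to prove the integrality conjecture for these functions ([A+], [AFO]) for every $r$. We then determine exactly the module spanned by the transition coefficients. Earlier work is discussed in the *Notes* below.

Put $q_1=q$, $q_2=t^{-1}$, $\kappa=q_1q_2$, $M_k=(1-q_1^k)(1-q_2^k)$ and $M=M_1$. Let $u_1,\dots,u_r$ be further indeterminates, and set
$$\mathbb K=\mathbb Q(q,t),\quad R_0=\mathbb Z[q^{\pm1},t^{\pm1}],\quad R=R_0[u_1,\dots,u_r],\quad S=R_0[e_1(u),\dots,e_r(u)].$$
Let $\mathcal F$ be the algebra, over $\mathbb K(u)$, of symmetric functions in $r$ alphabets $A_1,\dots,A_r$. We call $r$ the *level*. We use plethystic notation, with $\Omega[zA]=\sum h_n[A]z^n$, $Z_i=A_1+\dots+A_i$ and $Z=Z_r$. Define
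$$V_i(z)F=\Omega\big[z(A_i+(1-\kappa^{-1})Z_{i-1})\big]\;F\big|_{A_i\to A_i-M/z},$$
$$X^{(k)}(z)=\sum_nX^{(k)}_nz^{-n}=\sum_{i_1<\dots<i_k}u_{i_1}\cdots u_{i_k}:\!V_{i_1}(z)V_{i_2}(\kappa z)\cdots V_{i_k}(\kappa^{k-1}z)\!:,\tag{1}$$
where the colons mean that all shifts are performed first. These are the currents of [A+] in rescaled variables.

The *generalized Macdonald functions* are the eigenfunctions of $X^{(1)}_0$. They are indexed by $r$-tuples of partitions $\lambda=(\lambda^1,\dots,\lambda^r)$, and their integral forms $\mathcal J_\lambda$ are defined in (1.6). The box $s$ in row $a$ and column $b$ of $\lambda^i$ has *content* $\chi_s=u_iq_1^{b-1}q_2^{a-1}$.

For $\mathbf m\in\mathbb Z_{\ge0}^r$ with sum $m$, put
$$\pi(z)=(-\kappa)^{r-1}\prod_{i=1}^r(z-u_iq_2^{m_i}).$$
Let $\Phi_{\mathbf m}$ be the polynomial that expresses $\pi(y_1)\cdots\pi(y_m)$ in the power sums $p_1(y),\dots,p_m(y)$. Let $\mathsf e_m$ be multiplication by $e_m[Z/(1-q_2)]$. With the commuting operators $H_k$ of (1.3), we set
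$$K_{\mathbf m}=q_2^{-\binom m2}\,\Phi_{\mathbf m}(\operatorname{ad}H_1,\dots,\operatorname{ad}H_m)\,\mathsf e_m.\tag{2}$$
Write $\lambda+(1^{\mathbf m})$ for the tuple with components $\lambda^i+(1^{m_i})$.

**Theorem A.** *If $\ell(\lambda^i)\le m_i$ for all $i$, then $K_{\mathbf m}\mathcal J_\lambda=\mathcal J_{\lambda+(1^{\mathbf m})}$.*

(See Theorem 2.2.) Thus, if $\mathbf m_j$ lists the heights of the $j$-th columns of $\lambda^1,\dots,\lambda^r$, then
$$\mathcal J_\lambda=K_{\mathbf m_1}K_{\mathbf m_2}K_{\mathbf m_3}\cdots(1).\tag{3}$$

The space $\mathcal F$ has a basis of *PBW vectors*
$$X_\nu=\big(X^{(1)}_{-\nu^1_1}X^{(1)}_{-\nu^1_2}\cdots\big)\cdots\big(X^{(r)}_{-\nu^r_1}X^{(r)}_{-\nu^r_2}\cdots\big)(1).$$
The $r$ groups may also be placed in any other fixed order. Write $\mathcal J_\lambda=\sum_\nu\alpha_{\nu\lambda}X_\nu$ and $n=|\lambda|$.

**Theorem B.** *All $\alpha_{\nu\lambda}$ belong to $\mathbb Z[q^{\pm1},t^{\pm1},u_1,\dots,u_r]$. So do the coefficients of $\mathcal J_\lambda$ in the basis $\prod_is_{\nu^i}[A_i]$. The coefficient of $(X^{(r)}_{-1})^n(1)$ is $1$, and that of $(X^{(1)}_{-1})^n(1)$ is the monomial $\prod_{s\in\lambda}(-\kappa\chi_s)^{r-1}$.*

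(See Theorems 2.4 and 5.1.) This proves the integrality conjecture. The next result is stronger: each coefficient is given by a single integral polynomial in the contents.

**Theorem C.** *For each $n$, the functions $\lambda\mapsto\alpha_{\nu\lambda}$ on tuples of size $n$ form an $S$-basis of the algebra of all functions $\lambda\mapsto g(\chi_s:s\in\lambda)$, where $g$ is a symmetric polynomial over $S$.*

(See Theorem 5.2.)

Section 1 collects properties of the currents. Section 2 derives integrality from Theorem A. Section 3 transfers identities from level one to level $r$, and Section 4 proves Theorem A. Section 5 computes the leading coefficients and proves Theorem C.

*Notes.* For $r=1$ and $A_1=(1-t^{-1})x$, one has $\mathcal J_\lambda=(-u_1/t)^{|\lambda|}t^{-n(\lambda)}J_\lambda(x;q,t)$. Up to monomial factors, Theorems A and B then give the raising relation and the integrality of the double Kostka coefficients in [KN]. At that level, formulas like those of Theorem C are due to Garsia and Tesler [GT]. Positivity is due to Haiman [H], and positive tableau formulas have recently appeared (arXiv:2612.31157, 2612.32112).

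For general $r$, Ohkubo [Oh] proved that the $X_\nu$ form a basis. Fukuda, Ohkubo and Shiraishi [FOS] constructed the eigenfunctions by screened vertex operators, and the normalization (1.6) is theirs up to a monomial. Neguț [N] identified $\mathcal F$ with the localized $K$-theory of the moduli spaces of framed sheaves. Additive analogues are treated in [AFLT] and [BFN]. As far as we know, the conjecture was open for $r\ge2$.

Creating Macdonald polynomials by weighting a Pieri rule goes back to Lapointe and Vinet [LV]; see also [BD]. Removing denominators by the symmetry between the parameters follows [KN]. The results of Section 3 are known in substance ([Mi], [F+], [FT], [SV], [N]), and we prove them in order to fix all constants.

## §1: The currents and their eigenfunctions

Write $X=X^{(1)}$, $H=(e_1(u)-X_0)/M$ and $\chi_\lambda=\sum_{s\in\lambda}\chi_s$. Put
$$f(x)=\Omega[Mx]=\frac{(1-q_1x)(1-q_2x)}{(1-x)(1-\kappa x)},\qquad Y_{\lambda,i}(z)=(z-u_i)\prod_{s\in\lambda^i}f(\chi_s/z),$$
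and $Y_\lambda=\prod_iY_{\lambda,i}$. The zeros of $Y_\lambda$ are simple, and they are the contents of the boxes addable to $\lambda$.

Since $f(1/x)=f(x/\kappa)$, we have $V_i(z)V_j(w)=c_{ij}(w/z):\!V_i(z)V_j(w)\!:$, where
$$c_{ij}(x)=1\ \ (i>j),\qquad c_{ii}(x)=\frac1{f(x)},\qquad c_{ij}(x)=\frac{f(1/x)}{f(x)}\ \ (i<j).\tag{1.1}$$
These are expanded in $1+xR_0[[x]]$. Every $V_i(z)$ shifts $Z$ by $-M/z$. Hence, with $\mathsf e(v)=\sum\mathsf e_mv^m$,
$$[X(z),p_n[Z]]=-M_nz^{-n}X(z),\qquad (1+v/z)X(z)\mathsf e(v)=(1+q_1v/z)\mathsf e(v)X(z).\tag{1.2}$$

Let $E_k=(\operatorname{ad}H)^kp_1[Z]$. Then $E_1=X_{-1}$ and $[X_1,E_0]=-MX_0$. Define $H_k$ by
$$\sum_{k\ge1}\frac{(\kappa^{-k}-1)M_k}{k}H_kw^k=\log\Big(1+\frac{\kappa^{-1}-1}{M}\sum_{k\ge0}[X_1,E_k]w^{k+1}\Big).\tag{1.3}$$
Thus $H_k$ is a noncommutative polynomial in $X_{-1},X_0,X_1$ that does not depend on $r$. Its denominators are products of integers, the $M_j$, and the $1-\kappa^j$.

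Let $\widetilde H_\lambda$ be the modified Macdonald polynomial with parameters $(q_1,q_2)$. It satisfies $\widetilde H_\lambda[1]=1$, and exchanging $q_1$ and $q_2$ conjugates $\lambda$. At level one, the functions $\mathcal J_\lambda=u_1^{|\lambda|}\omega\widetilde H_\lambda[A_1]$ satisfy
$$H\mathcal J_\lambda=\chi_\lambda\mathcal J_\lambda,\qquad H_k\mathcal J_\lambda=\big(p_k[\chi_\lambda]-u_1^k/M_k\big)\mathcal J_\lambda,\tag{1.4}$$
$$p_1[A_1]\,\mathcal J_\lambda=\sum_s\operatorname*{Res}_{z=\chi_s}\frac{dz}{zY_\lambda(z)}\;\mathcal J_{\lambda+s}.\tag{1.5}$$
See [Ma, Chapter VI] and [GT], and [FT], [SV] for the eigenvalues of $H_k$.

At level $r$, the operator $H$ is the sum of the level-one operators in $A_1,\dots,A_r$ and of terms that move degree from some $A_i$ to earlier alphabets. So $H$ is triangular, with the distinct eigenvalues $\chi_\lambda$. Let $P_\lambda$ be the eigenfunction with leading term $\prod_i\omega\widetilde H_{\lambda^i}[A_i]$. We set
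$$\mathcal J_\lambda=C_\lambda P_\lambda,\qquad C_\lambda=\prod_i\prod_{s\in\lambda^i}\Big(u_i\prod_{j<i}\big(-\kappa Y_{\lambda,j}(\chi_s)\big)\prod_{j>i}(u_j-\kappa\chi_s)\Big).\tag{1.6}$$
The function $\mathcal J_\lambda$ is homogeneous of degree $r|\lambda|$ in $u$. Exchanging $q_1$ and $q_2$ fixes the currents and sends $\mathcal J_\lambda$ to $\mathcal J_{\lambda'}$, where every component is conjugated.

For a subring $Q\subset\mathbb K(u)$, let $\mathcal F_Q$ be the $Q$-span of the products of Schur functions, and let $L_Q$ be the $Q$-span of the $X_\nu$. All $X^{(k)}_n$ preserve $\mathcal F_R$. So does $H$, because $F|_{A_i\to A_i-M/z}-F$ vanishes at $q_1=1$ and at $q_2=1$.

**Lemma 1.1.** *In each degree, the determinant of the $X_\nu$ in the Schur basis is a polynomial in $u$ whose lexicographically leading coefficient is a unit of $R_0$.*

*Proof.* The leading monomial of $X^{(k)}(z)$ is $u_1\cdots u_k$. Its coefficient is a single vertex operator with multiplication part $\Omega[\kappa^{k-1}zZ_k]$.

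Write $X_\nu=X^{(k_1)}_{-n_1}\cdots X^{(k_l)}_{-n_l}(1)$. By (1.1), its leading coefficient is a unit times $\prod h_{n_a}[Z_{k_a}]$, plus similar products in which degree has been moved to the left. Here a move replaces $(n_a,n_b)$ by $(n_a+1,n_b-1)$ for some $a<b$.

Order the tuples lexicographically, first by the sizes of the groups and then by the partitions. Moving degree to the left and sorting each group increases a tuple in this order. The products $\prod_kh_{\nu^k}[Z_k]$ form a basis of $\mathcal F_{\mathbb Z}$, so the matrix of leading coefficients is triangular with units on the diagonal. ∎

We also quote the quadratic relations of the deformed $W$-algebra ([Od], [N]). Put $X^{(0)}=1$ and $X^{(k)}=0$ for $k>r$. There are series $f_{kl}\in1+x\mathbb K[[x]]$ such that, for $k\le l$,
$$f_{kl}(w/z)X^{(k)}(z)X^{(l)}(w)\quad\text{and}\quad f_{lk}(z/w)X^{(l)}(w)X^{(k)}(z)\tag{1.7}$$
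are expansions of one rational operator-valued function $W_{kl}$. Its poles off $zw=0$ are simple and lie at finitely many points $w/z\in\kappa^{\mathbb Z}$. Each residue is a $\mathbb K$-multiple of a regular value of some $W_{k-j,l+j}$, $1\le j\le k$, with arguments in $\kappa^{\mathbb Z}z$.

Consequently, on any vector, each Fourier coefficient of the difference of the two products (1.7) acts as a finite $\mathbb K$-combination of the $X^{(k-j)}_aX^{(l+j)}_b$ with $j\ge1$.

A *word of length $l$* is a vector $X^{(k_1)}_{-n_1}\cdots X^{(k_l)}_{-n_l}(1)$ with $1\le k_a\le r$ and $n_a\in\mathbb Z$.

**Lemma 1.2.** *A word of length $l$ is a $\mathbb K$-combination of PBW vectors of length $l$, plus a $\mathbb K[e_1(u),\dots,e_r(u)]$-combination of shorter PBW vectors.*

*Proof.* We use induction on $l$ and descending induction on $\sum k_a^2$, and work modulo the combinations covered by the induction hypothesis. Let $W_{\mathbf n}$ be the coefficient of $z^{\mathbf n}$ in
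$$\prod_{a<b}f_{k_ak_b}(z_b/z_a)\,X^{(k_1)}(z_1)\cdots X^{(k_l)}(z_l)(1).$$
A word equals the corresponding $W_{\mathbf n}$ plus terms with degree moved to the left. The sum is finite, since a word vanishes when some $n_a+\dots+n_l$ is negative.

By the quadratic relations, the class of $W_{\mathbf n}$ is symmetric in the pairs $(k_a,n_a)$. It vanishes if $n_l\le0$, because positive modes kill $1$ and $X^{(k)}_0(1)=e_k(u)$. So the classes with PBW indices span. The PBW vectors are unitriangular in these classes, for the order used in Lemma 1.1. ∎

For an irreducible element $\mathfrak p$ of $R_0$, let $R_{\mathfrak p}$ be the localization of $R$ at $\mathfrak pR$. Lemma 1.1 gives $L_{R_{\mathfrak p}}=\mathcal F_{R_{\mathfrak p}}$. By Gauss's lemma,
$$L_R=L_{\mathbb K[u]}\cap\bigcap_{\mathfrak p}\mathcal F_{R_{\mathfrak p}}.\tag{1.8}$$
Together with Lemma 1.2, this shows that $L_S$ is the $S$-span of all words. In particular it does not depend on the order of the groups.

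## §2: Raising operators and transition coefficients

The following facts are proved in Sections 3 and 4.

**Proposition 2.1.** (a) *The operator $H_k$ acts on $\mathcal J_\lambda$ by $p_k[\chi_\lambda]$ plus a constant independent of $\lambda$.*

(b) *The function $\mathsf e_m\mathcal J_\lambda$ is a combination of those $\mathcal J_\mu$ for which every $\mu^i/\lambda^i$ is a vertical strip.*

Suppose an operator $O$ sends each $\mathcal J_\lambda$ into the span of the $\mathcal J_\mu$ with $\mu\supset\lambda$. Let $O^\pi$ be obtained by multiplying each matrix entry by $\prod_{s\in\mu/\lambda}\pi(\chi_s)$. Then $(OO')^\pi=O^\pi O'^\pi$, and Proposition 2.1 gives
$$K_{\mathbf m}=q_2^{-\binom m2}\mathsf e_m^\pi.\tag{2.1}$$

**Theorem 2.2.** *If $\ell(\lambda^i)\le m_i$ for all $i$, then $K_{\mathbf m}\mathcal J_\lambda=\mathcal J_{\lambda+(1^{\mathbf m})}$.*

We postpone the proof to Section 4 and turn to the consequences.

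**Proposition 2.3.** *The operator $K_{\mathbf m}$ preserves $L_{\mathbb K[u]}$. At $u=0$, its matrix in the PBW basis depends only on $m$.*

*Proof.* Let $\mathcal X$ be the $\mathbb K$-algebra generated by the $X_n$. It preserves $L_{\mathbb K[u]}$ by Lemma 1.2.

First take $\pi=1+\pi_1z+\dots+\pi_rz^r$ with indeterminate coefficients. Write $\log\pi=\sum l_kz^k$ and $\Delta=\exp\sum l_kH_k$. Then $\mathsf e(v)^\pi=\Delta\mathsf e(v)\Delta^{-1}$, so
$$G(v):=\mathsf e(v)^{-1}\mathsf e(v)^\pi=\big(\mathsf e(v)^{-1}\Delta\mathsf e(v)\big)\Delta^{-1}.$$
By (1.2), the last expression has coefficients in $\mathcal X$. The middle expression shows that the coefficient $G_j$ of $v^j$ has degree at most $j$ in the $\pi_i$. Restoring the constant term $\pi_0$ by homogeneity, we obtain
$$\mathsf e_m^\pi=\sum_{j=0}^m\pi_0^{m-j}\,\mathsf e_{m-j}\,G_j(\pi_0,\dots,\pi_r),\qquad G_j\in\mathcal X[\pi_0,\dots,\pi_r].\tag{2.2}$$

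Multiplication by $e_r(u)h_j[Z]$ preserves $L_{\mathbb K[u]}$. To see this, commute it through a word, noting that $X^{(k)}(z)$ shifts $Z$ by $-M(1+\dots+\kappa^{1-k})/z$, and then use
$$X^{(r)}_{-j}(1)=\kappa^{(r-1)j}e_r(u)h_j[Z].$$
Hence $e_r(u)^j\mathsf e_j$ preserves $L_{\mathbb K[u]}$.

For our $\pi$ we have $\pi_0=-\kappa^{r-1}q_2^me_r(u)$ and $\pi_r=(-\kappa)^{r-1}$. The other coefficients vanish at $u=0$. Both claims now follow from (2.2). ∎

Call $\mathfrak p$ *of the first kind* if it is a prime number or divides some $1-q_1^k$ or $1-\kappa^k$. Call it *of the second kind* if it divides some $1-q_2^k$, and *ordinary* otherwise.

**Theorem 2.4.** *Every $\mathcal J_\lambda$ lies in $L_R$, and hence in $\mathcal F_R$.*

*Proof.* By (3) and Proposition 2.3, $\mathcal J_\lambda\in L_{\mathbb K[u]}$. By (1.8), it remains to show that $\mathcal J_\lambda\in\mathcal F_{R_{\mathfrak p}}$ for each $\mathfrak p$.

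If $\mathfrak p$ is ordinary, all denominators in (1.3) and (2) are units. So $K_{\mathbf m}$ preserves $\mathcal F_{R_{\mathfrak p}}$, and (3) applies.

Let $\mathfrak p$ be of the first kind. Then $H$ and $\mathsf e_m$ preserve $\mathcal F_{R_{\mathfrak p}}$, since the denominators of $\mathsf e_m$ are products of factors $1-q_2^k$. Put $\lambda^+=\lambda+(1^{\mathbf m})$, where $\ell(\lambda^i)\le m_i$. Theorem 2.2 and (2.1) give
$$\mathcal J_{\lambda^+}=q_2^{-\binom m2}\prod_{s\in\lambda^+/\lambda}\pi(\chi_s)\;\prod_\mu\frac{H-\chi_\mu}{\chi_{\lambda^+}-\chi_\mu}\;\mathsf e_m\mathcal J_\lambda,$$
where $\mu\ne\lambda^+$ runs over the tuples of size $|\lambda|+m$ in Proposition 2.1(b).

Each denominator is a nonempty signed sum of distinct monomials $u_iq_1^{\lambda^i_a}q_2^{a-1}$. It is therefore nonzero modulo any prime number. It is nonzero when $q_1$ is a root of unity, because for fixed $i$ the exponents $a-1$ are distinct. It is nonzero when $\kappa$ is a root of unity, because the $a-1-\lambda^i_a$ are distinct. Induction on the number of columns finishes this case.

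Primes of the second kind are handled by exchanging $q_1$ and $q_2$. ∎

## §3: Contour integrals and the one-box formula

Put $\beta(x,y)=(x-q_2y)/(x-y)$.

**Lemma 3.1.** *If a noncommutative polynomial over $\mathbb K$ in the $X_n$ $(n\in\mathbb Z)$ and the $p_n[Z]$ $(n\ge1)$ vanishes at level one, then it vanishes at every level.*

*Proof.* Since $u_1$ is an indeterminate, we may assume that the polynomial is homogeneous of degree $k$ in the $X_n$. By (1.2) it can be rewritten, independently of $r$, as $\sum_\rho p_\rho[Z]X[\phi_\rho]$. Here $\phi_\rho$ is a Laurent polynomial, and $X[\phi]$ is the constant term of $\phi(z)X(z_1)\cdots X(z_k)$. Put
$$\widehat\phi=\sum_{w\in\mathfrak S_k}w\Big(\phi\prod_{a<b}f(z_b/z_a)^{-1}\Big).$$

We first show that vanishing at level one forces every $\widehat\phi_\rho$ to vanish. A commutator with $p_n[Z]$ multiplies all $\phi_\rho$ by $-M_np_n(z^{-1})$. We may therefore multiply them by a power of $(z_1\cdots z_k)^{-1}$ and assume that they are polynomials in the $z_a^{-1}$.

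Set $A_1=(1-q_2)(x_1+\dots+x_N)$. For $n\ge0$, taking residues gives
$$u_1^{-1}X_{-n}=\delta_{n0}q_2^N+(1-q_2)\sum_ax_a^n\prod_{b\ne a}\beta(x_a,x_b)\,T_{q_1,x_a},$$
where $T_{q_1,x_a}$ replaces $x_a$ by $q_1x_a$. We have $\beta(x_b,q_1x_a)=\beta(x_b,x_a)/f(x_a/x_b)$. So the coefficient of $T_{q_1,x_1}\cdots T_{q_1,x_k}$ in our operator is a nonzero function times
$$\sum_\rho p_\rho[A_1]\,\widehat\phi_\rho(x_1^{-1},\dots,x_k^{-1}).$$
A difference operator that kills all symmetric polynomials is zero, since distinct shifts of a generic point lie in distinct orbits. For large $N$, the $p_\rho[A_1]$ involved are linearly independent over $\mathbb K(x_1,\dots,x_k)$. Thus $\widehat\phi_\rho=0$.

Now work at level $r$, with generic complex $q_1,q_2$ in the unit disc. By (1.1), the constant term of $\phi\,V_{i_1}(z_1)\cdots V_{i_k}(z_k)$ is the average of
$$\phi\prod_{a<b}f(z_b/z_a)^{-1}\prod_{i_a<i_b}f(z_a/z_b)\;:\!\prod_aV_{i_a}(z_a)\!:$$
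over the torus $|z_a|=\varepsilon^{i_a}$, for small $\varepsilon$. Sum over the rearrangements of a fixed sequence $(i_a)$ and relabel the variables. The first two factors combine into a constant multiple of $\widehat\phi$. So $\widehat\phi=0$ implies $X[\phi]=0$. ∎

**Proposition 3.2.** *At every level,*
$$p_1[Z]\mathcal J_\lambda=\sum_sc(\lambda,s)\mathcal J_{\lambda+s},\qquad c(\lambda,s)=(-\kappa)^{1-r}\operatorname*{Res}_{z=\chi_s}\frac{dz}{zY_\lambda(z)}.\tag{3.1}$$

*Proof.* Let $b(\lambda,\mu)$ be the coefficient of $\mathcal J_\mu$ in $p_1[Z]\mathcal J_\lambda$. The corresponding entry of $E_k$ is $(\chi_\mu-\chi_\lambda)^kb(\lambda,\mu)$.

We first prove that $b(\lambda,\lambda+s)=c(\lambda,s)$ when $s$ lies in the last nonempty component of $\lambda+s$. If this is component $r$, compare leading terms and use (1.5) and (1.6).

Otherwise both eigenfunctions are independent of $A_r$. Mark objects of level $r-1$ by $\circ$. On functions independent of $A_r$,
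$$X_{-1}-u_rp_1[Z]=X^\circ_{-1}-\kappa^{-1}u_rp_1[Z^\circ].$$
Also $\mathcal J_\lambda=\prod_{s'\in\lambda}(u_r-\kappa\chi_{s'})\,\mathcal J^\circ_\lambda$. Hence $-\kappa(\chi_s-u_r)b=b^\circ$, and induction on $r$ applies.

Next put $g(x,y)=(y-q_1x)(y-q_2x)(x-\kappa y)$. If $s\ne s'$ are both addable to $\nu$, then $c(\nu+s,s')=c(\nu,s')/f(\chi_s/\chi_{s'})$. The function $g(x,y)/f(x/y)$ is antisymmetric, and $g$ vanishes on the successive contents of a domino. Thus (1.5) gives, at level one,
$$\sum g_{ij}E_jE_i=0\quad\text{whenever}\quad\sum g_{ij}x^iy^j=g\cdot(\text{a symmetric polynomial}).$$
By Lemma 3.1 this holds at every level. Symmetric polynomials separate unordered pairs. So, with $x=\chi_\lambda-\chi_\nu$ and $y=\chi_\mu-\chi_\lambda$,
$$g(x,y)\,b(\nu,\lambda)b(\lambda,\mu)+g(y,x)\,b(\nu,\lambda^*)b(\lambda^*,\mu)=0.\tag{3.2}$$
Here $\chi_{\lambda^*}=\chi_\nu+y$, and the second term is omitted if there is no such $\lambda^*\ne\lambda$.

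We now use induction on $|\lambda|$; the case $\lambda=\emptyset$ is already covered. Suppose $b(\lambda,\mu)\ne0$, and choose $\nu$ with $b(\nu,\lambda)\ne0$. By (3.2), either $g(x,y)=0$ or $b(\nu,\lambda^*)\ne0$. In both cases $y$ is a monomial $u_iq_1^aq_2^b$. Hence $\mu=\lambda+s$ for some box $s$.

If $s$ is not in the last nonempty component of $\mu$, choose a removable box $s'$ in that component. Apply (3.2) with $\nu=\mu-s-s'$. The numbers $c$ satisfy the same relation, all of its factors being nonzero. Three of the four coefficients $b$ agree with them, so the fourth does too. ∎

*Proof of Proposition 2.1(a).* The relations $[X_0,H_k]=0$ and $[H_k,E_0]=E_k$ hold at level one, and hence at every level. The first makes $H_k$ diagonal. By (3.1), the second says that adding $s$ increases its eigenvalue by $\chi_s^k$. ∎

## §4: Proof of Theorem 2.2

The coefficient of $z^0v^k$ in (1.2) is the recursion
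$$M[H,\mathsf e_k]=X_{-1}\mathsf e_{k-1}-q_1\mathsf e_{k-1}X_{-1}.\tag{4.1}$$
Together with (3.1), it shows that $\mathsf e_k$ only adds boxes. So $\mathsf e_k^\pi$ is defined, and (4.1) remains true with superscripts $\pi$.

Fix $\mathbf m$, and suppose $\ell(\lambda^i)\le m_i$ for all $i$. Number the $m$ available rows $1,\dots,m$. Let $y_a$ be the content of the first box beyond the end of row $a$. For a set $I$ of rows, let $\lambda+I$ be obtained by adding one box to each of them, and put
$$\beta_I=\prod_{a\in I,\ b\notin I}\beta(y_a,y_b).$$
If $\lambda+I$ is not a tuple of partitions, then $\beta_I=0$. No denominator below vanishes, since $y_a/y_b$ is never a power of $q_1$ for $a\ne b$.

**Lemma 4.1.** *For every $k\ge0$,*
$$\mathsf e_k^\pi\mathcal J_\lambda=q_2^{\binom k2}\sum_{|I|=k}\beta_I\,\mathcal J_{\lambda+I}.\tag{4.2}$$

*Proof.* The product defining $Y_\lambda$ telescopes to
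$$(-\kappa)^{r-1}Y_\lambda(z)=\pi(z)\prod_{a=1}^m\frac{z-y_a}{z-q_2y_a}.$$
An addable box outside the available rows has content $u_iq_2^{m_i}$, which is a root of $\pi$. So (3.1) gives
$$X_{-1}^\pi\mathcal J_\lambda=(1-q_2)\sum_ay_a\beta_{\{a\}}\mathcal J_{\lambda+\{a\}}.$$

Assume (4.2) for $k-1$, and apply the weighted right side of (4.1) to $\mathcal J_\lambda$. Omit the common factor $(1-q_2)q_2^{\binom{k-1}2}$.

Consider first the term that adds a box to each row of a $(k-1)$-set $I$, and a second box to a row $a\in I$. Each of the two products contributes
$$q_1y_a\beta_I\prod_{b\in I\setminus a}\beta(y_a,y_b)\prod_{b\notin I}\beta(q_1y_a,y_b),$$
so the contributions cancel.

For $|I|=k$, the coefficient of $\mathcal J_{\lambda+I}$ is $\beta_I\Sigma$, where
$$\Sigma=\sum_{a\in I}y_a\Big(\prod_{b\in I\setminus a}\beta(y_b,y_a)\beta(y_a,q_1y_b)-q_1\prod_{b\in I\setminus a}\beta(y_a,y_b)\beta(y_b,q_1y_a)\Big).$$
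The finite residues of $\prod_{b\in I}\beta(y_b,z)\beta(z,q_1y_b)$ sum to $-(1-q_2)(1-\kappa)\Sigma/(1-q_1)$. Its coefficient of $z^{-1}$ at infinity is $-(1-q_2)(1-\kappa)q_2^{k-1}\sum_{a\in I}y_a$. Therefore
$$\Sigma=(1-q_1)q_2^{k-1}\sum_{a\in I}y_a.$$
The left side of (4.1) multiplies each entry of $\mathsf e_k^\pi$ by $M(\chi_\mu-\chi_\lambda)\ne0$. For $\mu=\lambda+I$ this factor is $M\sum_{a\in I}y_a$. Dividing by it gives (4.2). ∎

Taking all $m_i$ large in (4.2) proves Proposition 2.1(b), since $\pi$ does not vanish on boxes of the available rows. For $k=m$, the sum has a single term, with $\beta_I=1$. By (2.1), this proves Theorem 2.2. ∎

## §5: The coefficients as functions of the contents

For $F\in\mathcal F$ of degree $n$, keep the PBW vectors of length $n$ in its expansion, and replace each $X^{(k)}_{-1}$ by a commuting variable $\xi_k$. Call the resulting polynomial $\sigma(F)(\xi)$. Put $\theta_\xi(z)=\sum_{k=1}^r(-\kappa z)^{r-k}\xi_k$.

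**Theorem 5.1.** *We have $\sigma(\mathcal J_\lambda)(\xi)=\prod_{s\in\lambda}\theta_\xi(\chi_s)$.*

*Proof.* Let $\epsilon$ be the algebra homomorphism with $A_i\mapsto0$ for $i<r$ and $\Omega[zA_r]\mapsto1+z$. For $j\ge1$, definition (1) gives
$$\epsilon(X^{(k)}_{-j}F)=\delta_{j1}\,\xi^0_k\,\epsilon(F),\qquad\xi_k^0=\kappa^{k-1}u_re_{k-1}(u_1,\dots,u_{r-1}).$$
Thus $\epsilon(F)=\sigma(F)(\xi^0)$. The $\xi^0_k$ are algebraically independent.

Adjoin a new first alphabet $A_0$ with parameter $u_0$, and mark objects of level $r+1$ by a bar. Let $\operatorname{pr}$ set $A_0=0$. We have
$$\bar X^{(k)}(z)=\Gamma_k(z)X^{(k)}(z)+u_0\Gamma'_k(z)X^{(k-1)}(\kappa z),$$
where $\Gamma_k,\Gamma'_k$ are vertex operators in $A_0$ alone, defined over $\mathbb K$. So, for $|\nu|=n$, the vector $\operatorname{pr}\bar X_\nu$ is a $\mathbb K[u_0]$-combination of words of length at most $n$.

By Lemma 1.2, $\sigma(\operatorname{pr}\bar X_\nu)$ has coefficients in $\mathbb K[u_0]$. It is therefore determined by its value at $\xi^0$, which is $\bar\epsilon(\bar X_\nu)$. This gives
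$$\sigma(\operatorname{pr}F)(\xi)=\bar\sigma(F)(\bar\xi),\qquad\text{where}\quad\bar\theta_{\bar\xi}(z)=\kappa(u_0-z)\theta_\xi(z).\tag{5.1}$$
Since $\operatorname{pr}\bar H=H\operatorname{pr}$, formula (1.6) also gives
$$\operatorname{pr}\bar{\mathcal J}_{(\emptyset,\lambda)}=\prod_{s\in\lambda}\kappa(u_0-\chi_s)\cdot\mathcal J_\lambda.\tag{5.2}$$

We claim that $\bar\sigma(\bar{\mathcal J}_{(\emptyset,\lambda)})$ is independent of $u_0$. The off-diagonal part of $\bar H$ does not involve $u_0$. So $\bar P_{(\emptyset,\lambda)}=O(1)$ and $\bar{\mathcal J}_{(\emptyset,\lambda)}=O(u_0^n)$ as $u_0\to\infty$. Divide each PBW vector of length $l$ by $u_0^l$. By the proof of Lemma 1.1, the resulting vectors remain a basis at $u_0=\infty$. Hence the coefficients of the PBW vectors of length $n$ are bounded. They are polynomials by Theorem 2.4, which proves the claim.

Now choose $\xi$ with $\theta_\xi(z)=\prod_{j=1}^{r-1}(w_j-z)$, and consider
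$$\gamma_\lambda=\sigma(\mathcal J_\lambda)(\xi)\Big/\prod_{s\in\lambda}\theta_\xi(\chi_s).$$
By (5.1), (5.2) and the claim, this ratio is symmetric in $u_0,w_1,\dots,w_{r-1}$. It does not involve $u_0$, so it does not involve any $w_j$. By homogeneity it is independent of $\xi$, and $\gamma_{(\emptyset,\lambda)}=\gamma_\lambda$.

Thus $\gamma_\lambda$ is the coefficient of $(X^{(r)}_{-1})^n(1)$. It is a polynomial of degree zero in $u$, so it can be computed at $u=0$. By (3) and Proposition 2.3, it depends only on the partition $\mu=\lambda^1\cup\dots\cup\lambda^r$. Hence
$$\gamma_\lambda=\gamma_{(\emptyset,\dots,\emptyset,\mu)}=\gamma_\mu=\epsilon(\omega\widetilde H_\mu)=\widetilde H_\mu[1]=1.\qquad∎$$

This completes the proof of Theorem B.

Let $\mathcal M_n$ be the free $S$-module spanned by the functions $\lambda\mapsto\alpha_{\nu\lambda}$ on tuples of size $n$. It is the dual of the degree $n$ part of $L_S$, each functional being recorded by its values on the $\mathcal J_\lambda$. Let $\mathcal T$ be the ring of symmetric functions over $S$, graded by total degree with $\deg u_i=1$.

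**Theorem 5.2.** *The module $\mathcal M_n$ consists exactly of the functions $\lambda\mapsto g[\chi_\lambda]$ with $g\in\mathcal T$.*

*Proof.* *Step 1: these functions lie in $\mathcal M_n$.* Let $D_g$ act on $\mathcal J_\lambda$ by $g[\chi_\lambda]$. By Proposition 2.1(a) and Lemma 1.2, its PBW matrix has entries in $\mathbb K[e_1(u),\dots,e_r(u)]$. By (1.3), it preserves $\mathcal F_{R_{\mathfrak p}}$ for ordinary $\mathfrak p$.

For $\mathfrak p$ of the first kind, the $\mathcal J_\lambda$ form a basis of $\mathcal F_{R_{\mathfrak p}}$. Indeed, their determinant is a product of the $C_\lambda$ and of level-one determinants. By Macdonald's normalization of $J_\lambda$, the latter are products of monomials and of factors $(1-q_1^aq_2^{-b})^{\pm1}$ with $a\ge0$, $b\ge1$. All these are units at $\mathfrak p$. Primes of the second kind follow by symmetry.

By (1.8), $D_g$ therefore preserves $L_S$. Compose it with the coefficient of $(X^{(r)}_{-1})^n(1)$. By Theorem 5.1, the resulting element of $\mathcal M_n$ is $\lambda\mapsto g[\chi_\lambda]$.

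*Step 2: in a fixed degree $d$, the map $\mathcal T\to\mathcal M_n$ is bijective for large $n$.* If $X_\nu$ has factors $X^{(k_a)}_{-n_a}$, then $\alpha_{\nu\lambda}$ has degree $\sum(rn_a-k_a)$. The map $(j,k)\mapsto rj-k$ is a bijection from $\mathbb Z_{\ge1}\times\{1,\dots,r\}$ onto $\mathbb Z_{\ge0}$. So the basis elements of $\mathcal M_n$ of any degree inject into the partitions of that degree. In degree $d$, the $R_0$-rank of $\mathcal M_n$ is thus at most that of $\mathcal T$.

It suffices to prove injectivity modulo every $\mathfrak p$. By Theorem 2.4, elements of $\mathfrak p\mathcal M_n$ take values in $\mathfrak pR$. So, given $g\not\equiv0$ of degree $d$, we need a tuple $\lambda$ with $g[\chi_\lambda]\not\equiv0$.

By symmetry, assume that $q_1$ is not a root of unity modulo $\mathfrak p$. Let $\lambda^1$ have at most $d+1$ rows, and let the other components be empty. With $y_a=u_1q_1^{\lambda^1_a}q_2^{a-1}$,
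$$\chi_\lambda=\sum_{a=1}^{d+1}\frac{u_1q_2^{a-1}-y_a}{1-q_1}.$$
This plethystic substitution is invertible once the $1-q_1^j$ are inverted. So $g$ becomes a nonzero polynomial of degree at most $d$ in $y_1,\dots,y_{d+1}$.

The condition $|\lambda|=n$ fixes the product $y_1\cdots y_{d+1}$, which has degree $d+1$. Eliminating $y_1$ therefore leaves a nonzero Laurent polynomial with exponents in $[-d,d]$. It cannot vanish on a grid with $2d+1$ points in each direction. Partitions of $n$ supply such a grid once $n$ exceeds a bound depending only on $d$.

*Step 3: descent in $n$.* Place the group $X^{(r)}$ last, and let $T=\kappa^{r-1}e_r(u)p_1[Z]$. Commuting $T$ to the right shows that $TX_\nu$ is, modulo $e_r(u)L_S$, the PBW vector with one more factor $X^{(r)}_{-1}$. By the graded Nakayama lemma, the degree-preserving transpose $T^*:\mathcal M_{n+1}\to\mathcal M_n$ is surjective.

We have $Y_\lambda(0)=(-1)^re_r(u)$. So (3.1) and the residue theorem give
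$$(T^*g)(\lambda)=g[\chi_\lambda]+(-1)^{r-1}e_r(u)\,[z^r]\Big(g[\chi_\lambda+z]\;\Omega\big[(u_1+\dots+u_r-M\chi_\lambda)/z\big]\Big).$$
The right side is again an element of $\mathcal T$ evaluated at $\chi_\lambda$. Lift any homogeneous element of $\mathcal M_n$ to $\mathcal M_N$ with $N$ large, apply Step 2, and descend by $T^*$. ∎

**Remark 5.3.** The contents are the weights of the tautological bundle at the torus-fixed points of the moduli space of framed sheaves. Theorem 5.2 thus identifies the dual of the PBW lattice with the ring generated by the exterior powers of that bundle, without localization.

Schur positivity does not carry over in this form from level one. For $r=2$,
$$\mathcal J_{(\emptyset,(1))}=\big(X^{(2)}_{-1}-\kappa u_2X^{(1)}_{-1}\big)(1)=\kappa u_2(u_1-u_2)\,s_1[A_2]+(1-\kappa)u_2^2\,s_1[A_1],$$
and no change of the signs of $u_1,u_2$ makes the last coefficient positive.

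## References

[AFLT] V. Alba, V. Fateev, A. Litvinov and G. Tarnopolsky, *On combinatorial expansion of the conformal blocks arising from AGT conjecture*, Lett. Math. Phys. 98 (2011).

[A+] H. Awata, B. Feigin, A. Hoshino, M. Kanai, J. Shiraishi and S. Yanagida, *Notes on Ding–Iohara algebra and AGT conjecture*, arXiv:1106.4088.

[AFO] H. Awata, H. Fujino and Y. Ohkubo, *Crystallization of deformed Virasoro algebra, Ding–Iohara–Miki algebra and 5D AGT correspondence*, J. Math. Phys. 58 (2017).

[BD] H. Ben Dali and M. D'Adderio, *Macdonald characters from a new formula for Macdonald polynomials*, preprint (2024).

[BFN] A. Braverman, M. Finkelberg and H. Nakajima, *Instanton moduli spaces and W-algebras*, Astérisque 385 (2016).

[F+] B. Feigin, K. Hashizume, A. Hoshino, J. Shiraishi and S. Yanagida, *A commutative algebra on degenerate $\mathbb{CP}^1$ and Macdonald polynomials*, J. Math. Phys. 50 (2009).

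[FT] B. Feigin and A. Tsymbaliuk, *Equivariant K-theory of Hilbert schemes via shuffle algebra*, Kyoto J. Math. 51 (2011).

[FOS] M. Fukuda, Y. Ohkubo and J. Shiraishi, *Generalized Macdonald functions on Fock tensor spaces and duality formula for changing preferred direction*, Comm. Math. Phys. 380 (2020).

[GT] A. Garsia and G. Tesler, *Plethystic formulas for Macdonald $q,t$-Kostka coefficients*, Adv. Math. 123 (1996).

[H] M. Haiman, *Hilbert schemes, polygraphs and the Macdonald positivity conjecture*, J. Amer. Math. Soc. 14 (2001).

[KN] A. N. Kirillov and M. Noumi, *$q$-Difference raising operators for Macdonald polynomials and the integrality of transition coefficients*, arXiv:q-alg/9605005.

[LV] L. Lapointe and L. Vinet, *Rodrigues formulas for the Macdonald polynomials*, Adv. Math. 130 (1997).

[Ma] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

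[Mi] K. Miki, *A $(q,\gamma)$ analog of the $W_{1+\infty}$ algebra*, J. Math. Phys. 48 (2007).

[N] A. Neguț, *The $q$-AGT–W relations via shuffle algebras*, Comm. Math. Phys. 358 (2018).

[Od] S. Odake, *Comments on the deformed $W_N$ algebra*, Int. J. Mod. Phys. B 16 (2002).

[Oh] Y. Ohkubo, *Kac determinant and singular vector of the level $N$ representation of Ding–Iohara–Miki algebra*, Lett. Math. Phys. 109 (2019).

[SV] O. Schiffmann and E. Vasserot, *The elliptic Hall algebra and the K-theory of the Hilbert scheme of $\mathbb A^2$*, Duke Math. J. 162 (2013).
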